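\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\mathrm{wt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Non-semi-simple factors]{Bounded generation needs as many non-semi-simple factors as there are unipotent dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated linear group in characteristic zero, and let $d$ be the dimension of the subgroup generated by the unipotent elements of its Zariski closure. We prove that a product of cyclic subgroups which maps onto every finite quotient of $\Gamma$ has at least $d$ factors with non-semi-simple generators. In particular, bounded generation of a non-virtually solvable group requires three such factors. The theorem is sharp for $\SL_n(\Z[1/30])$ for every $n\ge2$. For bounded generation itself, $d+2$ such factors suffice for these groups, and four suffice when $n=2$. This rules out the lower bound of five proposed by Corvaja, Rapinchuk, Ren and Zannier.
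\end{abstract}

\maketitle

\section{Introduction}

A group $\Gamma$ has {\bf bounded generation} if it is a product of finitely many cyclic subgroups:
\begin{equation}\tag{BG}
\Gamma=\langle\gamma_1\rangle\cdots\langle\gamma_r\rangle .
\end{equation}
The standard non-solvable examples come from elementary matrices. Carter and Keller \cite{CK} showed that $\frac12(3n^2-n)+36$ of them suffice to express any element of $\SL_n(\Z)$, $n\ge3$. Nine suffice for $\SL_2$ over a ring of $S$-integers with infinitely many units \cite{MRS}, and five for $\SL_2(\Z[1/p])$ \cite{Vs}. In all the resulting factorizations some of the $\gamma_i$ are unipotent.

Corvaja, Rapinchuk, Ren and Zannier \cite[Theorem 1.1]{CRRZ} proved that non-semi-simple factors are unavoidable. If $\Gamma$ is linear in characteristic zero and not virtually solvable, then at least two of the $\gamma_i$ are not semi-simple. Together with Demeio, they later showed that a finitely generated linear group in characteristic zero is boundedly generated by semi-simple elements exactly when the identity component of its Zariski closure is a torus \cite{CDRRZ}. We know of no improvement of the bound two.

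Let $\nu(\Gamma)$ be the least number of non-semi-simple $\gamma_i$ in a factorization (BG). Define $\widehat\nu(\Gamma)$ in the same way, but require only that $\langle\gamma_1\rangle\cdots\langle\gamma_r\rangle$, with $\gamma_i\in\Gamma$, map onto every finite quotient of $\Gamma$. Either number is $\infty$ if no such product exists, and $\widehat\nu(\Gamma)\le\nu(\Gamma)$.

\vskip2mm
\noindent{\bf Question A.} {\it How large is $\nu(\Gamma)$ for a given linear group?}

\vskip2mm
\noindent{\bf Question B.} {\it What is the minimum of $\nu(\Gamma)$ over all non-virtually solvable linear groups in characteristic zero?}
\vskip2mm

The answer to Question B proposed in \cite[\S5]{CRRZ} is five. Our first result is a lower bound that grows with the group. For a linear algebraic group $G$ in characteristic zero, let $G^+$ be the closed connected normal subgroup generated by its unipotent elements.

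\begin{thm}\label{T:lower}
Let $\Gamma\subset\GL_n(K)$ be a finitely generated group over a field of characteristic zero, with Zariski closure $G$. Then
$$\nu(\Gamma)\ \ge\ \widehat\nu(\Gamma)\ \ge\ \dim G^+ .$$
In particular, if $\Gamma$ is not virtually solvable, then at least three of the $\gamma_i$ in any factorization {\rm(BG)} are not semi-simple.
\end{thm}

\begin{cor}\label{C:arith}
Let $\Gamma$ be an infinite $S$-arithmetic subgroup of an absolutely almost simple group $G$ over a number field $K$. Then $\widehat\nu(\Gamma)\ge[K:\Q]\dim G$. If $G$ is $K$-anisotropic, then no finite product of cyclic subgroups of $\Gamma$ is dense in its profinite completion.
\end{cor}

The bound for $\widehat\nu$, including the constant three, is best possible. For a finite set $S$ of primes, put $\Z_S=\Z[1/p:p\in S]$.

\begin{thm}\label{T:sharp}
If $|S|\ge3$, then $\widehat\nu(\SL_n(\Z_S))=n^2-1$ for all $n\ge2$.
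\end{thm}

For the same groups, bounded generation costs at most two more factors.

\begin{thm}\label{T:upper}
Let $|S|\ge3$ and $n\ge3$. Then
\begin{itemize}
\item[(a)] $3\le\nu(\SL_2(\Z_S))\le4$;
\item[(b)] $n^2-1\le\nu(\SL_n(\Z_S))\le n^2+1$;
\item[(c)] $n^2-1\le\nu(\SL_n(\Z))\le n^2+45$.
\end{itemize}
\end{thm}

Thus the answer to Question B is three or four, and not five. We are not able to decide between these two values; \S\ref{S:final} isolates an arithmetic statement that would give three.

A word about the methods. The arguments of \cite{CRRZ} and \cite{CDRRZ} rest on the subspace theorem, which we do not use. Instead we reduce modulo many primes $p$ at once, chosen so that the least common multiple of the numbers $p-1$ is tiny compared with their product. This phenomenon is familiar from the study of Carmichael's function \cite{EPS}, and finite quotients have been used to restrict bounded generation before, for instance in \cite{ALP}. The idea of shortening factorizations in $\SL_2$ with primitive roots goes back to Cooke and Weinberger \cite{CW}. We implement it by the method of Gupta--Murty \cite{GM} and Heath-Brown \cite{HB}, using a product of two primes as in \cite{MRS}. Theorem \ref{T:sharp} relies on the distortion method for covering systems \cite{BBMST}, which grew out of \cite{Ho}.

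The paper is organized as follows. In \S\ref{S:red} we carry out the count in finite quotients. The arithmetic input for the upper bounds is collected in \S\ref{S:units}, and the matrix computations in \S\ref{S:matrix}. The results above are proved in \S\ref{S:main}, and \S\ref{S:final} discusses what remains open.

\section{A reduction to linear groups over finite fields}\label{S:red}

In this section $K$ is algebraically closed of characteristic zero, and $\Gamma\subset\GL_n(K)$ is finitely generated with Zariski closure $G$. We assume that $\Pi=\langle\gamma_1\rangle\cdots\langle\gamma_r\rangle\subset\Gamma$ maps onto every finite quotient of $\Gamma$, and that exactly $k$ of the $\gamma_i$ are not semi-simple.

\begin{lemma}\label{L:primes}
Let $\Lambda\subset K$ be a finitely generated subring. For every large $X$ there are a set $P$ of primes in $(X/2,X]$ and ring homomorphisms $\varphi_p\colon\Lambda\to\F_p$, $p\in P$, such that the numbers $m=\prod_{p\in P}p$ and $L=\mathrm{lcm}\{p-1:p\in P\}$ satisfy
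$$(L,m)=1,\qquad \log m\gg X,\qquad \log L=o(X).$$
\end{lemma}

\begin{proof}
By the Nullstellensatz, $\Lambda$ has a homomorphism to $\mathcal O_F[1/a]$ for some Galois number field $F$ and some integer $a\ge1$. Let $P$ consist of the primes in $(X/2,X]$ that split completely in $F$. Then the maps $\varphi_p$ exist, and $\log m\gg X$ by the prime ideal theorem. All prime factors of $L$ are less than $X/2$, so $(L,m)=1$.

Fix $\varepsilon>0$. The primes whose square divides $L$ contribute at most $\sqrt X\log X$ to $\log L$. The other primes up to $\varepsilon X$ contribute $O(\varepsilon X)$. If a prime $\ell>\varepsilon X$ divides $L$, then $j\ell+1$ is prime for some $1\le j<1/\varepsilon$. By Brun's upper bound sieve \cite[Ch.~2]{HR}, there are $O_\varepsilon(X/\log^2X)$ such $\ell\le X$. Hence $\log L\le O(\varepsilon X)+o(X)$.
\end{proof}

We always take $\Lambda$ so large that $\Gamma\subset\GL_n(\Lambda)$, and we write
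$$\Phi=(\varphi_p)_{p\in P}\colon\GL_n(\Lambda)\longrightarrow\prod_{p\in P}\GL_n(\F_p).$$
We may enlarge $\Lambda$, before choosing $X$, by finitely many elements. In particular, finitely many given nonzero elements of $K$ can be made units of $\Lambda$, so that no $\varphi_p$ kills them.

Let $\gamma=\sigma\upsilon$ be a Jordan decomposition. Call $\Lambda$ {\bf adapted} to $\gamma$ if $\GL_n(\Lambda)$ contains $\sigma$, $\upsilon$ and a matrix that diagonalizes $\sigma$. Then $\varphi_p(\sigma)^{p-1}=\varphi_p(\upsilon)^p=1$ for $p>n$, and therefore
\begin{equation}\label{E:orders}
\Phi(\sigma)^L=\Phi(\upsilon)^m=1.
\end{equation}
Taking $\Lambda$ adapted to all the $\gamma_i$, we obtain, as $X\to\infty$,
\begin{equation}\label{E:count}
|\Phi(\Gamma)|=|\Phi(\Pi)|\le L^rm^k=m^{k+o(1)}.
\end{equation}

When $\Pi=\Gamma$, the next statement is the theorem of \cite{CDRRZ} quoted above.

\begin{prop}\label{P:torus}
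If $k=0$, then $G^\circ$ is a torus.
\end{prop}

\begin{proof}
Suppose that some $\gamma=\sigma\upsilon\in\Gamma$ is not semi-simple. Take $\Lambda$ adapted to $\gamma$, with a nonzero entry of $\upsilon-1$ invertible. Then $\varphi_p(\gamma)^{p-1}$ has order $p$ for each $p\in P$. So $m$ divides $|\Phi(\Gamma)|$, contrary to \eqref{E:count}. Hence all elements of $\Gamma$ are semi-simple.

By Jordan's theorem there is $J=J(n)$ such that every subgroup of $\GL_n(\F_p)$ of order prime to $p$ has an abelian subgroup of index at most $J$. The intersection $\Gamma_0$ of all subgroups of $\Gamma$ of index at most $J$ has finite index, because $\Gamma$ is finitely generated. Suppose that $a,b\in\Gamma_0$ do not commute, and make a nonzero entry of $ab-ba$ invertible in $\Lambda$. Then $\varphi_p(\Gamma_0)$ is not abelian, so $p$ divides $|\varphi_p(\Gamma)|$ for each $p\in P$. This again contradicts \eqref{E:count}. Thus $\Gamma_0$ is abelian, hence diagonalizable.
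\end{proof}

For unipotent $\upsilon$ put $\upsilon^t=\exp(t\log\upsilon)$. Let $\upsilon_i$ be the unipotent part of $\gamma_i$. Let $H$ be the subgroup generated by the $\Gamma$-conjugates of the groups $\{\upsilon_i^t:t\in K\}$. It is a closed connected normal subgroup of $G$, contained in $G^+$.

\begin{prop}\label{P:dim}
We have $\dim H\le k$.
\end{prop}

\begin{proof}
Let $d=\dim H>0$. If $Z$ is an irreducible closed subset with $1\in Z\subsetneq H$, then $ZV\not\subset Z$ for one of the one-parameter groups $V$ that generate $H$. The closure of $ZV$ is then irreducible of dimension $\dim Z+1$. Starting from $Z=\{1\}$, we find $\Gamma$-conjugates $w_1,\dots,w_d$ of the $\upsilon_i$ such that the polynomial map
$$\mu(t_1,\dots,t_d)=w_1^{t_1}\cdots w_d^{t_d}$$
has dense image in $H$. Each $t_j$ is therefore algebraic over the field generated by the entries of $\mu$. So there are polynomials $a_{ji}$ in the matrix entries with
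$$\sum_{i=0}^{e_j}a_{ji}(\mu(t))\,t_j^i=0,\qquad a(t):=\prod_{j=1}^d a_{je_j}(\mu(t))\ne0 .$$

Adjoin to $\Lambda$ the coefficients of $\mu$ and of the $a_{ji}$, and invert a nonzero coefficient of $a$. Let $\mu_p$ be the reduction of $\mu$ under $\varphi_p$. For large $p$, the reduction of $a$ is nonzero at no fewer than $p^d/2$ points of $\F_p^d$. On these points $\mu_p$ is at most $e$-to-one, where $e=e_1\cdots e_d$. Hence $|\mu_p(\F_p^d)|\ge p^d/2e$.

Each $w_j$ is the unipotent part of an element $\beta_j\in\Gamma$ to which $\Lambda$ is adapted. By \eqref{E:orders} and $(L,m)=1$, the element $\Phi(w_j)$ is a power of $\Phi(\beta_j)$. So $\Phi(\Gamma)$ contains $\Phi(\mu(\Z^d))$, which equals $\prod_p\mu_p(\F_p^d)$ by the Chinese remainder theorem. Therefore
$$|\Phi(\Gamma)|\ge m^d(2e)^{-|P|}=m^{d-o(1)},$$
and \eqref{E:count} gives $d\le k$.
\end{proof}

\section{On units and their residues}\label{S:units}

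Let $R=\Z_S$. The letter $q$ denotes a prime outside $S$. Let $H_q\subset\F_q^\times$ be the image of the group $\langle S\rangle$ of positive units, and put $h_q=|H_q|$. If $|S|\ge3$, then
\begin{equation}\label{E:orderscount}
\#\{q:h_q\le y\}\ll y^{4/3}.
\end{equation}
To see this, fix $p_1,p_2,p_3\in S$. If $h_q\le y$, then two of the numbers $p_1^{e_1}p_2^{e_2}p_3^{e_3}$ with $0\le e_i\le y^{1/3}$ agree modulo $q$. So $q$ divides the numerator of one of $O(y)$ nonzero numbers $p_1^{e_1}p_2^{e_2}p_3^{e_3}-1$ with $|e_i|\le y^{1/3}$. Each numerator has $O(y^{1/3})$ prime factors.

\vskip2mm
\noindent{\bf 3A. Moduli for which the units give all invertible residues.} We need the following case of \cite[Lemma 1]{HB}.

\begin{thm}[Heath-Brown]\label{T:HB}
Let $u,v$ be coprime positive integers with $16\mid v$ and $((u-1)/2,v)=1$. There is $\alpha>1/4$ such that $\gg X/\log^2X$ primes $q\le X$ satisfy $q\equiv u\pmod v$ and have all prime factors of $(q-1)/2$ at least $((q-1)/2)^\alpha$.
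\end{thm}

\begin{prop}\label{P:mult}
Let $|S|\ge3$. Let $a,c\in R$ be coprime, with $c$ coprime to $6$ in $R$. Then there is $b\in a+cR$ such that $R^\times\to(R/bR)^\times$ is surjective.
\end{prop}

\begin{proof}
If $c=0$, take $b=a$. Otherwise we may assume that $c$ is a positive integer not divisible by $2$, $3$ or any prime of $S$. Fix $p\in S$ with $p\ge5$, and put $v=16pc$. Choose positive integers $u_1,u_2$ with the following properties.
\begin{itemize}
\item $u_1\equiv u_2\equiv3\pmod{16}$.
\item $u_1\not\equiv0,1,a$ modulo each prime factor of $c$, and $u_1u_2\equiv a\pmod c$.
\item $u_1,u_2\not\equiv1\pmod p$, with $\left(\frac{-u_1}p\right)=1$ and $\left(\frac{-u_2}p\right)=-1$.
\end{itemize}
Then Theorem \ref{T:HB} applies to both pairs $(u_i,v)$.

Let $q\le X$ be one of the primes it provides. Since $q\equiv3\pmod4$, the image of $R^\times=\pm\langle S\rangle$ in $\F_q^\times$ has odd index. If this index exceeds $1$, then $h_q\ll X^{1-\alpha}$. By \eqref{E:orderscount}, this happens for $O(X^{4(1-\alpha)/3})=o(X/\log^2X)$ primes.

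We can thus choose primes $q_i\equiv u_i\pmod v$ such that $R^\times$ maps onto both groups $\F_{q_i}^\times$. Taking $q_2$ large, we also make the odd numbers $k_i=(q_i-1)/2$ coprime. Put $b=q_1q_2$, so that $b\equiv a\pmod c$. The group $(R/bR)^\times$ has order $4k_1k_2$, and the image of $R^\times$ has order divisible by $k_1k_2$. By quadratic reciprocity, the Legendre symbols modulo $q_1$ and $q_2$ send $-1$ to $(-1,-1)$ and $p$ to $(1,-1)$. So the order of the image is also divisible by $4$.
\end{proof}

\noindent{\bf 3B. Sums of units that avoid prescribed residues.} We use two estimates for multiplicative subgroups.
\begin{itemize}
\item[(B)] (Bourgain \cite{Bou}) There are $C,\varepsilon>0$ such that, for every integer $e>1$, every subgroup $H\subset(\Z/e)^\times$ with $|H|>e^{1/3}$, and every $a$ prime to $e$, we have $|\sum_{y\in H}\exp(2\pi iay/e)|\le Ce^{-\varepsilon}|H|$.
\item[(HK)] (Heath-Brown and Konyagin \cite{HK}) If $H\subset\F_q^\times$ is a subgroup with $|H|\le q^{2/3}$, then $y_1+y_2=y_3+y_4$ has $O(|H|^{5/2})$ solutions in $H$.
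\end{itemize}

\begin{prop}\label{P:avoid}
Let $|S|\ge3$ and $N\ge1$. There are integers $s$ and $q_0$ with the following property. Given a finite set $Q$ of primes $q>q_0$ and sets $B_q\subset\F_q$ with $|B_q|\le N$, there is a sum $x$ of $s$ units of $R$ such that $x\bmod q\notin B_q$ for all $q\in Q$.
\end{prop}

\begin{proof}
Fix $s\ge\max(4,1/\varepsilon)$. The implied constants below depend only on $S$, $N$ and $s$. Call $q$ {\it rich} if $h_q>q^{2/3}$, and {\it poor} otherwise.

\vskip1mm
{\it Step 1. Distribution of sums.} Consider a sum of $s$ independent uniform elements of a group $H$.

First let $H=H_q$ with $q$ poor. By (HK) and the Cauchy--Schwarz inequality, a sum of four terms takes each value with probability $O(h_q^{-3/2})$. The same is then true for $s$ terms.

Next let $D$ be a rich prime or a product of two distinct rich primes. Let $H\subset(\Z/D)^\times$ project onto $H_q$ for each $q\mid D$. The image of $H$ modulo any divisor $e>1$ of $D$ has more than $e^{1/3}$ elements. By Fourier inversion and (B), each value has probability at most
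\begin{equation}\label{E:equi}
\frac1D\Big(1+\sum_{e\mid D,\ e>1}e\,(Ce^{-\varepsilon})^s\Big)\ll\frac1D .
\end{equation}

{\it Step 2. A random choice.} Take $q_0$ so large that $h_q>1$ for $q>q_0$, and let $\ell(q)$ be the largest prime factor of $h_q$. With $L=\mathrm{lcm}\{h_q:q\in Q\}$, decompose the finite abelian group
$$\Omega=\big(\langle S\rangle/\langle S\rangle^L\big)^s=\prod_{\ell\mid L}\Omega_\ell$$
into its primary components. For $z\in\Omega$, let $x_q(z)\in\F_q$ be the sum of the images of the $s$ coordinates of $z$. It depends only on the components $z_\ell$ with $\ell\mid h_q$. We need a point $z$ with $x_q(z)\notin B_q$ for all $q\in Q$.

Let $\alpha_q$ be the proportion of the values of $z_{\ell(q)}$ for which $x_q(z)\in B_q$, the other components being fixed. It is a function of the $z_\ell$ with $\ell\mid h_q$ and $\ell<\ell(q)$.

Following \cite{BBMST}, we choose the components at random, in increasing order of $\ell$. When we reach $\ell$, the sum $\sum_{q\in Q,\ \ell(q)=\ell}\alpha_q$ is already determined. If it is at most $1/2$, we choose $z_\ell$ uniformly among the values that give $x_q(z)\notin B_q$ for all these $q$. Otherwise we choose $z_\ell$ uniformly in $\Omega_\ell$ and say that stage $\ell$ {\it fails}. It suffices to show that, with positive probability, no stage fails.

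At each stage, every value has conditional probability at most $2/|\Omega_\ell|$. So if $f\ge0$ depends on only $j$ components, then $\E f\le2^j\E_0f$, where $\E_0$ refers to the uniform measure on $\Omega$. Put $\tau_q=2^{\omega(h_q)}$, where $\omega$ counts distinct prime factors. If stage $\ell$ fails, then the poor primes or the rich primes contribute more than $1/4$ to the sum. By Markov's inequality, this has probability at most
\begin{equation}\label{E:fail}
4\sum_{q\text{ poor}}\tau_q\,\E_0\alpha_q+16\sum_{q,q'\text{ rich}}\tau_q\tau_{q'}\,\E_0(\alpha_q\alpha_{q'}),
\end{equation}
where $q,q'\in Q$ and $\ell(q)=\ell(q')=\ell$.

\vskip1mm
{\it Step 3. The moments.} By Step 1, $\E_0\alpha_q\ll h_q^{-3/2}$ for poor $q$, and $\E_0\alpha_q\ll1/q$ for rich $q$. Varying the $\ell$-component of one coordinate of $z$ moves the corresponding summand uniformly over a coset of the Sylow $\ell$-subgroup of $H_q$. Hence $\alpha_q\le N/\ell$, and $\E_0\alpha_q^2\ll1/(\ell q)$ for rich $q$.

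Let $q\ne q'$ be rich. Take uniform points $z,z'\in\Omega$ whose $\ell$-components are independent and whose other components agree. Then $\E_0(\alpha_q\alpha_{q'})$ is the probability that $x_q(z)\in B_q$ and $x_{q'}(z')\in B_{q'}$. The pair $(x_q(z),x_{q'}(z'))$ is a sum of $s$ independent uniform elements of a subgroup of $\F_q^\times\times\F_{q'}^\times$ that projects onto $H_q$ and $H_{q'}$. So \eqref{E:equi} gives $\E_0(\alpha_q\alpha_{q'})\ll1/(qq')$.

\vskip1mm
{\it Step 4. Summation.} Let $\beta_\ell$ be the sum of $\tau_q^2/q$ over {\it all} rich $q>q_0$ with $\ell(q)=\ell$. By \eqref{E:fail}, the probability that some stage fails is
\begin{equation}\label{E:total}
\ll\sum_{q>q_0}\tau_qh_q^{-3/2}+\sum_\ell\Big(\beta_\ell^2+\frac{\beta_\ell}\ell\Big).
\end{equation}
The first series converges by \eqref{E:orderscount}, since $\tau_q\ll h_q^{1/12}$.

A rich prime with $h_q=h$ satisfies $q\equiv1\pmod h$ and $q<h^{3/2}$. The reciprocals of these primes therefore sum to $O((\log h)/h)$. Writing $h=\ell h'$, where $h'$ has no prime factor above $\ell$, and applying Mertens's estimates, we get
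$$\beta_\ell\ll\frac1\ell\sum_{h'}\frac{4^{\omega(h')}(\log\ell+\log h')}{h'}\ll\frac{(\log\ell)^5}\ell ,$$
uniformly in $q_0$. By dominated convergence, \eqref{E:total} tends to $0$ as $q_0\to\infty$. It does not depend on $Q$ or on the sets $B_q$, so the proposition follows.
\end{proof}

\noindent{\bf 3C. Moduli for which Fibonacci numbers give all residues.} In this subsection $S$ is arbitrary and may be empty. Let $A_0=\{F_j:j\in\Z\}$ be the set of Fibonacci numbers. A {\bf Fibonacci set} is a set obtained from $A_0$ by finitely many elementwise operations $A+A'$, $A-A'$ and $AA'$. We use the following two results.
\begin{itemize}
\item[(S)] (The fundamental lemma of the sieve \cite[Ch.~2]{HR}) For each $N$ there is $\eta\in(0,1)$ with this property. If $f\in R[x]$ has degree at most $N$ and has fewer than $q$ roots modulo every $q$, then $f(x)$ is divisible by no $q<X^\eta$ for $\gg_fX/\log^NX$ integers $x\in[1,X]$.
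\item[(GK)] (Glibichuk and Konyagin \cite[Theorem 1.1]{GK}) For each $\delta>0$ there are $j,j'$ such that, if $q$ is an odd prime and $A\subset\F_q$ has more than $q^\delta$ elements, then every element of $\F_q$ is a sum of $j'$ products of $j$ elements of $A$.
\end{itemize}

\begin{prop}\label{P:add}
For each $N$ there is a Fibonacci set $A$ with the following property. For every $f$ as in {\rm(S)} and every nonzero integer $\rho$, there is $x\in\Z$ such that $f(x)$ is nonzero and coprime to $\rho$ in $R$, and $A$ maps onto $R/f(x)R$.
\end{prop}

\begin{proof}
Put $\delta=\eta/(8(N+1))$. Call $q$ {\it exceptional} if $A_0$ has at most $q^\delta$ residues modulo $q$. In that case the pairs $(F_j,F_{j+1})$ have some period $k\le q^{2\delta}$ modulo $q$, and $q\mid F_k$. Since $F_k\le2^k$, there are $O(X^{4\delta(N+1)})=O(X^{\eta/2})$ exceptional primes up to $X^{N+1}$. Each $q\ge X^\eta$ divides $f(x)$ for at most $2NX^{1-\eta}$ integers $x\in[1,X]$.

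Comparing with (S), we find, for large $X$, an integer $x$ with $f(x)R=mR$, where $1\le m\le X^{N+1}$ and the prime factors of $m$ are outside $S$, non-exceptional and at least $X^\eta$. In particular $(m,\rho)=1$, and $m$ has at most $t=\lceil(N+1)/\eta\rceil$ prime factors counted with multiplicity.

By (GK), there is a Fibonacci set $A_1\ni0,1$, depending only on $N$, that maps onto $\F_q$ for every $q\mid m$. Put
$$A_{i+1}=A_i+(A_i+A_i-A_i)A_1\supset A_i .$$
Suppose that $A_i$ maps onto $\Z/m'$, where $m'>1$ and $m'q\mid m$. Choose a section $\sigma\colon\Z/m'\to A_i$ with $\sigma(1)=1$. It cannot induce an additive map $\Z/m'\to\Z/m'q$. So some $\pi=\sigma(a)+\sigma(b)-\sigma(a+b)$ is divisible by $m'$ but not by $m'q$. Then $A_i+\pi A_1\subset A_{i+1}$ maps onto $\Z/m'q$. By induction, $A=A_t$ maps onto $\Z/m$.
\end{proof}

Sum-product representations for more general composite moduli are studied in \cite{Ch}.

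\section{The key matrix statements}\label{S:matrix}

Let $\Gamma=\SL_n(R)$, where $R=\Z_S$ and $n\ge2$. We write $e_{ij}(a)$ for the elementary matrices, $T$ for the diagonal subgroup of $\Gamma$, and $D_k(g)$ for the leading principal $k\times k$ minor of $g$.

\vskip2mm
\noindent{\bf 4A. Weights.} The {\bf weight} $\wt(\mathcal X)$ of a subset $\mathcal X\subset\Gamma$ is the least number of non-semi-simple generators in a product of cyclic subgroups of $\Gamma$ that contains $\mathcal X$. Thus $\nu(\Gamma)=\wt(\Gamma)$ and $\wt(\mathcal X^{-1})=\wt(\mathcal X)$. Both $\mathcal X\mathcal Y$ and $\mathcal X\cup\mathcal Y$ have weight at most $\wt(\mathcal X)+\wt(\mathcal Y)$.

\begin{lemma}\label{L:weights}
{\rm(i)} Finite sets and the group $T$ have weight $0$.

{\rm(ii)} The set of all elementary matrices has weight at most $1$.

{\rm(iii)} If $n\ge3$ and $A$ is a Fibonacci set, then each $e_{ij}(A)$ has weight $0$.
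\end{lemma}

\begin{proof}
(i) Let $V\subset\SL_n$ be the dense open set of matrices with distinct eigenvalues. Since $\Gamma$ is Zariski-dense, for each $g\in\Gamma$ there is $v\in\Gamma\cap V\cap gV^{-1}$. Then $g=v\cdot v^{-1}g$ is a product of two semi-simple elements. The group $T$ is abelian and finitely generated.

(ii) Every element of $R$ is an integer times the square of a unit, so $e_{12}(R)\subset T\langle e_{12}(1)\rangle T$. The other groups $e_{ij}(R)$ are conjugate to this one by elements of a finite set.

(iii) By conjugation, the property does not depend on $(i,j)$. It passes to sums and differences of sets, and to products because $e_{13}(ab)=[e_{12}(a),e_{23}(b)]$. It remains to treat $A_0$. The matrix $\gamma=\mathrm{diag}\left(\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right),-1,1,\dots,1\right)$ is semi-simple, and
$$\big[e_{12}(1),\,\gamma^je_{13}(1)\gamma^{-j}\big]=e_{13}\big((-1)^jF_j\big).$$
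These matrices and their inverses form a set of weight $0$.
\end{proof}

\noindent{\bf 4B. Elimination with the optimal number of operations.} By Lemma \ref{L:weights}, an elementary row or column operation costs at most one unit of weight. An operation with parameter in a fixed Fibonacci set (for $n\ge3$) costs nothing, and neither does a signed permutation of determinant $1$.

We use the following standard fact, valid over any commutative ring. If $g\in\SL_j$ has the identity matrix $I_i$ as its upper left block, then $2i(j-i)$ elementary operations bring $g$ to the form $\mathrm{diag}(I_i,g')$, and
\begin{equation}\label{E:schur}
D_k(g')=D_{k+i}(g)\qquad(k\ge1).
\end{equation}
Smaller groups $\SL_j(R)$ are always placed in the lower right corner of $\Gamma$.

\begin{prop}\label{P:elim}
Let $n\ge3$ and let $A$ be a Fibonacci set. There are sets $\mathcal X,\mathcal Y\subset\Gamma$ with $\wt(\mathcal X)+\wt(\mathcal Y)\le n^2-4$ such that $\mathcal X\cdot\SL_2(R)\cdot\mathcal Y$ contains every $g\in\Gamma$ that satisfies, for $1\le k\le n-2$, the condition
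\begin{equation}\tag{$*_k$}
D_k(g)\ne0,\quad D_k(g)\text{ is coprime to }D_{k+1}(g),\quad A\text{ maps onto }R/D_k(g)R .
\end{equation}
\end{prop}

\begin{proof}
We describe two reductions. The pattern of operations in each does not depend on $g$.

\vskip1mm
{\it From $\SL_j$ to $\SL_{j-1}$, for $j\ge3$, using $(*_1)$.} Put $m=g_{11}$. Since $D_2(g)$ is coprime to $m$, so is $g_{21}$. Choose $y\in A$ with $g_{31}+yg_{21}\equiv1\pmod m$, and add $y$ times the second row to the third. One further operation makes the $(3,1)$ entry equal to $1$. A cyclic permutation of the first three rows moves it to position $(1,1)$. So far the minors $D_k$ with $k\ge3$ have not changed. Now apply \eqref{E:schur}. At total cost $1+2(j-1)=j^2-(j-1)^2$, we obtain $g'\in\SL_{j-1}(R)$ with $D_k(g')=D_{k+1}(g)$ for $k\ge2$.

\vskip1mm
{\it From $\SL_j$ to $\SL_{j-2}$, for $j\ge4$, using $(*_2)$.} Put $m=D_2(g)$. Let $r_1,\dots,r_4\in R^2$ consist of the first two entries of the first four rows, and let $W=R^2/(Rr_1+Rr_2)$. The module $W/Rr_3$ is killed by every $2\times2$ minor formed from $r_1,r_2,r_3$. It is therefore killed by both $m$ and $D_3(g)$, so it is zero. Thus $W$ is cyclic, and $W\cong R/mR$.

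Under this isomorphism, both $(r_3,r_4)$ and the standard basis of $R^2$ become unimodular pairs over the finite ring $R/mR$. Over such a ring, three elementary operations carry any unimodular pair to $(1,0)$: make the second entry a unit, make the first entry $1$, and clear the second. Hence six operations on the third and fourth rows, with parameters in $A$, arrange that
$$r_3\equiv(1,0),\qquad r_4\equiv(0,1)\pmod{Rr_1+Rr_2}.$$
Four further operations turn these congruences into equalities. Interchange the two pairs of rows. So far the minors $D_k$ with $k\ge4$ have not changed. Now apply \eqref{E:schur}. At total cost $4+4(j-2)=j^2-(j-2)^2$, we obtain $g'\in\SL_{j-2}(R)$ with $D_k(g')=D_{k+2}(g)$ for $k\ge2$.

\vskip1mm
If $n$ is odd, apply the first reduction once. Then apply the second repeatedly until $\SL_2$ is reached. Each matrix in $\SL_j(R)$ along the way inherits $(*_k)$ for $2\le k\le j-2$, so the process can continue. The costs add up to $n^2-4$.
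\end{proof}

\noindent{\bf 4C. Moving all the minors with one unipotent element.} Put $N=n^3$, fix an integer $q_0\ge N$, and let $M=q_0!$. Let $J$ be the nilpotent upper triangular Jordan block of size $n$, and put $u(x)=\exp(MxJ)$. This matrix has entries in $\Z[x]$ and is congruent to $I_n$ modulo $M$. For $g\in\Gamma$ define
$$f_{g,k}(x)=D_k(u(x)g),\qquad f_g=f_{g,1}\cdots f_{g,n-1}\in R[x].$$
Note that $\deg f_g\le N$.

\begin{lemma}\label{L:regular}
There is a finite set $\mathcal F\subset\Gamma$ such that $\Gamma=\mathcal F\mathcal G$, where $\mathcal G$ is the set of all $g\in\Gamma$ with the following properties.

{\rm(i)} For primes $q\notin S$, the reduction of $f_g$ modulo $q$ equals $1$ if $q\le q_0$, and is a nonzero polynomial if $q>q_0$.

{\rm(ii)} For $1\le k\le n-2$, the polynomials $f_{g,k}$ and $f_{g,k+1}$ are coprime in $\Q[x]$.
\end{lemma}

\begin{proof}
Let $\Gamma(M)$ be the kernel of reduction modulo $MR$. We claim that (i) holds for every $g\in\Gamma(M)$. This is clear for $q\le q_0$. Let $q>q_0$, and put $\phi_j(t)=\sum_ig_{ij}t^{i-1}/(i-1)!$. Then $f_{g,k}(x)$ is the Wronskian of $\phi_1,\dots,\phi_k$, evaluated at $t=Mx$. These polynomials are linearly independent modulo $q$. After a change of basis over $\F_q$, they are monic of degrees $d_1<\dots<d_k<n<q$. Their Wronskian then has leading coefficient $\prod_{i<j}(d_j-d_i)\ne0$. This proves the claim.

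The minors $D_k$ and $D_{k+1}$ are distinct irreducible homogeneous polynomials. So their common zero set $Z_k$ in $\SL_n(\mathbb C)$ has codimension $2$. The union of the sets $u(x)^{-1}Z_k$, over all $k\le n-2$ and $x\in\mathbb C$, is therefore not Zariski-dense. Let $V$ be the complement of its closure. Every $g\in\Gamma\cap V$ satisfies (ii).

Since $\Gamma(M)$ is Zariski-dense, the open sets $\delta V$, $\delta\in\Gamma(M)$, cover $\SL_n$. Finitely many of them suffice, so $\Gamma(M)$ is covered by finitely many left translates of $\Gamma(M)\cap V\subset\mathcal G$. Finally, $\Gamma(M)$ has finite index in $\Gamma$.
\end{proof}

\section{Proof of the main results}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:lower}]
We may assume that $K$ is algebraically closed, and we use the notation of \S\ref{S:red}. Consider the linear algebraic group $G/H$. The image of $\Gamma$ is Zariski-dense in it, and $\Pi$ maps onto every finite quotient of this image. The images of all the $\gamma_i$ are semi-simple. By Proposition \ref{P:torus}, $(G/H)^\circ$ is a torus, so $G/H$ has no nontrivial unipotent elements. Hence $H=G^+$, and Proposition \ref{P:dim} gives $k\ge\dim G^+$.

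If $\Gamma$ is not virtually solvable, then $G$ contains a nontrivial connected semi-simple subgroup. Such a subgroup lies in $G^+$ and has dimension at least $3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:arith}]
The group $\Gamma$ is finitely generated \cite[Theorem 5.11]{PR}. Regard it as a subgroup of $G'(\Q)$, where $G'=\mathrm R_{K/\Q}G$. This does not change which elements are semi-simple. The group $G'(\Q)$ is Zariski-dense in $G'$ and commensurates $\Gamma$. So the identity component of the closure of $\Gamma$ is a nontrivial normal $\Q$-subgroup of $G'$, and it must equal $G'$. Now apply Theorem \ref{T:lower}. If $G$ is anisotropic, then all elements of $\Gamma$ are semi-simple, so $\widehat\nu(\Gamma)=\infty$.
\end{proof}

The lower bounds in Theorems \ref{T:sharp} and \ref{T:upper} are special cases of Theorem \ref{T:lower}. It remains to prove the upper bounds.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
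Every finite quotient of $\Gamma=\SL_n(R)$ factors through reduction modulo some integer $m\ge1$; see \cite{BMS} for $n\ge3$ and \cite{Se} for $n=2$. So it is enough to find one set of weight at most $n^2-1$ that meets every congruence class.

Apply Proposition \ref{P:avoid} with $N=n^3$. Increase $q_0$ if necessary, and use this $q_0$ in \S4C. Let $\Sigma$ be the set of sums of $s$ units. For $\epsilon\in R^\times$, conjugation by $\mathrm{diag}(\epsilon^{n-1},\epsilon^{n-3},\dots,\epsilon^{1-n})$ sends $u(x)$ to $u(\epsilon^2x)$. Since $R^\times$ is finite modulo squares, $u(R^\times)$ has weight $0$. Hence so does $u(\Sigma)$.

Let $g\in\mathcal G$ and $m\ge1$. Let $Q$ be the set of prime factors $q>q_0$ of $m$ outside $S$, and let $B_q$ be the set of roots of $f_g$ in $\F_q$. By Lemma \ref{L:regular}(i) and Proposition \ref{P:avoid}, there is $x\in\Sigma$ such that all the minors $D_k(u(x)g)$ are invertible in $R/mR$.

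Now consider any matrix in $\SL_j(R/mR)$, $j\ge2$, whose leading minors are invertible. One operation makes its $(2,1)$ entry equal to $1$. A signed interchange of the first two rows moves this entry to position $(1,1)$. The minors $D_k$ with $k\ge2$ are unchanged. By \eqref{E:schur}, another $2(j-1)$ operations give a matrix of the same kind in $\SL_{j-1}$. In total, $\sum_{j=2}^n(2j-1)=n^2-1$ elementary operations reduce $u(x)g$ to the identity modulo $m$.

Thus $u(x)g$ is congruent modulo $m$ to an element of a set $\mathcal Z$ of weight at most $n^2-1$, which depends on neither $g$ nor $m$. The set $\mathcal F\,u(\Sigma)^{-1}\mathcal Z$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:upper}]
(a) Let $g\in\SL_2(R)$ have first column $(a,c)$. After multiplying by an element of a fixed finite set, we may assume that $g\equiv e_{21}(1)\pmod{6R}$. Then $c$ is coprime to $6$. By Proposition \ref{P:mult}, one operation replaces $a$ by an element $b$ for which $R^\times\to(R/bR)^\times$ is onto. As $c$ is invertible modulo $b$, a second operation replaces $c$ by a unit. Two more operations clear the diagonal entries. The result lies in $T\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, which has weight $0$. So $\nu(\SL_2(R))\le4$.

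(b), (c) Let $n\ge3$ and let $S$ be arbitrary. Take $q_0=N=n^3$ in \S4C, and let $A$ be the Fibonacci set of Proposition \ref{P:add}. Let $g\in\mathcal G$. By Lemma \ref{L:regular}(i), $f_g$ has fewer than $q$ roots modulo every prime $q\notin S$. By Lemma \ref{L:regular}(ii), some nonzero integer $\rho$ lies in all the ideals $(f_{g,k},f_{g,k+1})\subset R[x]$, $1\le k\le n-2$.

Choose $x\in\Z$ by Proposition \ref{P:add}. A common divisor of $f_{g,k}(x)$ and $f_{g,k+1}(x)$ divides both $\rho$ and $f_g(x)$, so it is a unit. Therefore $u(x)g$ satisfies $(*_k)$ for $1\le k\le n-2$. Since $u(x)=u(1)^x$, Proposition \ref{P:elim} yields
$$\Gamma=\mathcal F\,\langle u(1)\rangle\,\mathcal X\cdot\SL_2(R)\cdot\mathcal Y .$$
Consequently
$$\nu(\Gamma)\le n^2-3+\wt(\SL_2(R)),$$
where the weight is computed in $\Gamma$. If $|S|\ge3$, this weight is at most $4$ by (a). If $R=\Z$, it is at most $48$, because every element of $\SL_3(\Z)$ is a product of at most $48$ elementary matrices \cite{CK}.
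\end{proof}

\section{Final remarks}\label{S:final}

Question B is now a choice between three and four. By Theorem \ref{T:sharp}, there is a product with three non-semi-simple factors that misses no element of any finite quotient of $\SL_2(\Z[1/30])$. A proof that four factors are needed would therefore have to find an obstruction that no finite quotient detects. We expect the answer to be three.

In the proof of Theorem \ref{T:upper}(a), the first operation serves only to find a good modulus. It would cost nothing if its parameter were a sum of boundedly many units. So an affirmative answer to the following problem would give $\nu(\SL_2(\Z_S))=3$.

\vskip2mm
\noindent{\bf Problem I.} {\it Are there $S$ and $s$ such that, for all coprime $a,c\in\Z_S$, some sum $x$ of at most $s$ units makes the map $\Z_S^\times\to(\Z_S/(a+xc))^\times$ surjective?}
\vskip2mm

Proposition \ref{P:avoid} shows that, for $|S|\ge3$ and large $s$, the numbers $a+xc$ can avoid any finite set of large primes. The difficulty is that there are only $(\log X)^{O(1)}$ sums of $s$ units of height at most $X$. This set is far too sparse for the sieve used in Proposition \ref{P:mult}.

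Finally, our upper bounds concern only $\SL_n$ over subrings of $\Q$, whereas Corollary \ref{C:arith} applies to all $S$-arithmetic groups.

\vskip2mm
\noindent{\bf Problem II.} {\it Let $\Gamma\subset G(K)$ be as in Corollary \ref{C:arith}, and assume that $\Gamma$ has bounded generation. Is $\nu(\Gamma)=[K:\Q]\dim G$?}

\end{document}
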